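\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}
\title{A short proof of the large genus expansion of Weil-Petersson volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mirzakhani and Zograf that the Weil-Petersson volumes $V_{g,n}$ have a complete asymptotic expansion in $1/g$ with coefficients polynomial in $n$. The proof follows one function of one variable, the volume for surfaces with a single cone point. This function solves a Dirichlet problem on $[0,\pi]$, and the expansion comes from the gap between the first two eigenvalues. Neither Mirzakhani's recursion nor any earlier large genus estimate is used.
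\end{abstract}

\section{Introduction and statement of results}

This note concerns the growth, as $g\to\infty$, of the Weil-Petersson volume
$$V_{g,n}=\int_{\Mb_{g,n}}e^{2\pi^2\kappa_1}$$
of the moduli space of genus $g$ curves with $n$ marked points. Throughout,
$$\chi=2g-2+n,\qquad \K=\mathbb{Q}[\pi^{-2},\pi^2].$$
Zograf \cite{Z} predicted the asymptotics of $V_{g,n}$ from numerical experiments. Our purpose is to reprove the following result \cite[Theorem 1.2]{MZ}.

\begin{theo}[Mirzakhani--Zograf]\label{main}
There is a constant $C\in(0,\infty)$ such that, for all fixed $n\ge0$ and $k\ge1$,
$$V_{g,n}=C\,\frac{(2g-3+n)!\,(4\pi^2)^{2g-3+n}}{\sqrt g}\left(1+\sum_{i=1}^k\frac{c_n^{(i)}}{g^i}+O\Big(\frac1{g^{k+1}}\Big)\right)$$
as $g\to\infty$. Here $c_n^{(i)}\in\K[n]$ is an effectively computable polynomial of degree $2i$, with leading term $\frac{(-1)^i}{i!\,(2\pi^2)^i}\,n^{2i}$.
\end{theo}

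\begin{rema}
It is now known that $C=1/\sqrt\pi$ \cite{LX,W} and that $c_n^{(i)}\in\mathbb{Q}[\pi^{-2}][n]$ \cite{H}. We do not reprove these later refinements.
\end{rema}

As in \cite{MZ}, the theorem is deduced from expansions of two ratios,
$$\rho_{g,n}=\frac{V_{g-1,n+2}}{V_{g,n}},\qquad \sigma_{g,n}=\frac{4\pi^2(\chi-1)V_{g,n-1}}{V_{g,n}}.$$

\begin{theo}\label{ratios}
There are effectively computable $\rho^{(i)},\sigma^{(i)}\in\K[n]$ of degree at most $i$ such that for each $s$, uniformly in all $(g,n)$ with $n\ge2$ and $\chi>0$,
$$\rho_{g,n}=\sum_{i=0}^{s-1}\frac{\rho^{(i)}(n)}{\chi^i}+O\Big(\frac{n^s}{\chi^s}\Big),\qquad
\sigma_{g,n}=\sum_{i=0}^{s-1}\frac{\sigma^{(i)}(n)}{\chi^i}+O\Big(\frac{n^s}{\chi^s}\Big).$$
The first coefficients are
\begin{equation}\label{first}
\rho^{(0)}=\sigma^{(0)}=1,\qquad \rho^{(1)}=\frac{6-4n}{\pi^2},\qquad \sigma^{(1)}=\frac12+\frac{2n-6}{\pi^2}.
\end{equation}
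\end{theo}

The uniformity in $n$ also recovers the result of \cite{MZ} on $n=o(\sqrt g)$.

\begin{coro}\label{var}
Uniformly in $g\ge2$ and $n\ge0$,
$$V_{g,n}=C\,\frac{(2g-3+n)!\,(4\pi^2)^{2g-3+n}}{\sqrt g}\;\exp O\Big(\frac{1+n^2}{g}\Big).$$
\end{coro}

The idea is to evaluate the volume polynomial at one imaginary length. The function $\varphi_{g,n}(\theta)=\theta\,V_{g,n}(2\ii\theta,0,\dots,0)/V_{g,n}$ vanishes at $0$ and $\pi$, where its slopes are $1$ and $-\sigma_{g,n}$. The KdV hierarchy gives
$$-\varphi_{g,n}''=\rho_{g,n}\,\varphi_{g-1,n+2}+q_{g,n},$$
where $q_{g,n}$ collects nonlinear terms and is of size $n/\chi$. An elementary bound gives $\rho_{g,n}<2$, while the Dirichlet eigenvalues on $[0,\pi]$ are $1,4,9,\dots$. So all modes except $\sin\theta$ are contracted, which forces $\varphi_{g,n}\approx\sin\theta$ and $\rho_{g,n},\sigma_{g,n}\approx1$. The same argument gives every further order.

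\bigskip\noindent
{\bf Notes and remarks.}
\begin{itemize}
\item The proof in \cite{MZ} starts from the estimates of \cite{M2}. It then expands all the numbers $[\tau_{d_1}\dots\tau_{d_n}]_{g,n}$ by means of Mirzakhani's recursion. Separate inductions control the errors as functions of $(d_1,\dots,d_n)$, the dependence on $n$, and the powers of $\pi$ in certain infinite sums of zeta values. Here there are no multi-indices and no zeta values. A single induction gives the leading order, the higher orders and the form of the coefficients.
\item The later treatments known to us also rest on the multi-index recursion. This holds for the refinements \cite{AM,H,HMT}, for the deformation argument of Liu and Xu \cite{LX}, and for the much stronger uniform expansion of Wang et al.\ \cite{W}.
\item From \cite{MZ} we keep the reduction to $\rho$ and $\sigma$, and the observation that only finitely many splittings of the surface matter at each order. The limit $\sin\theta$ is the familiar factor $\sinh(L/2)/(L/2)$ of \cite{MP}. The KdV equations have been used to compute volumes in \cite{Z,OS}, and in Gelfand--Dickey form in \cite{JR}.
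\end{itemize}

\section{Relations between volume polynomials}

{\bf Notation.} The volume polynomials \cite{M1} and the normalized intersection numbers are
\begin{align*}
V_{g,n}(L)&=\int_{\Mb_{g,n}}\exp\Big(2\pi^2\kappa_1+\tfrac12\sum_j L_j^2\psi_j\Big),\\
[\tau_{d_1}\dots\tau_{d_n}]_{g,n}&=\int_{\Mb_{g,n}}e^{2\pi^2\kappa_1}\prod_j4^{d_j}(2d_j+1)!!\,\psi_j^{d_j}.
\end{align*}
They are set to zero unless $(g,n)$ is stable, that is, $g\ge0$ and $\chi>0$. With $e_l(\theta)=(-1)^l\theta^{2l+1}/(2l+1)!$, put
$$f_{g,n}(\theta)=\theta\,V_{g,n}(2\ii\theta,0,\dots,0)=\sum_l[\tau_l\tau_0^{n-1}]_{g,n}\,e_l(\theta),\qquad \varphi_{g,n}=\frac{f_{g,n}}{V_{g,n}}.$$
Thus $f_{g,n}$ is an odd polynomial over $\mathbb{Q}[\pi^2]$, and $\varphi_{g,n}'(0)=1$.

We identify a family $X_{g,n}$, indexed by stable pairs with $n\ge2$, with the formal series $X=\sum X_{g,n}\,y^gx^{n-2}/(n-2)!$. Put $E=y\,\partial_x^2$. Then
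\begin{equation}\label{series}
(EX)_{g,n}=X_{g-1,n+2},\qquad (XY)_{g,n}=\sum_{h,j}\binom{n-2}{j}X_{h,j+2}\,Y_{g-h,n-j}.
\end{equation}
Any bilinear operation on coefficients extends to series by the second formula. An example is the convolution $(a*b)(\theta)=\int_0^\theta a(t)b(\theta-t)\,dt$. Let $F$ and $\Omega_{k,l}$ be the series with coefficients $f_{g,n}$ and $[\tau_k\tau_l\tau_0^{n-2}]_{g,n}$. Put $R_l=\Omega_{l,0}$ and $u=R_0$, so that $u_{g,n}=V_{g,n}$.

\medskip\noindent
{\bf Known relations.} We take the following three facts from the literature. Their sources are listed at the end of the section.

\medskip\noindent
({\bf I}) {\em KdV.} Let $b(\lambda)=1+4\sum_{l\ge0}R_l\lambda^{-l-1}$, and write $b=b(\lambda)$, $\tilde b=b(\mu)$. Then
$$4(\lambda-\mu)^2\sum_{k,l\ge0}\frac{\Omega_{k,l}}{\lambda^{k+1}\mu^{l+1}}
=E(b\tilde b)-3b\,E\tilde b-3\tilde b\,Eb-16u\,b\tilde b+(\lambda+\mu)(b\tilde b-1).$$

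\noindent
({\bf II}) {\em String and dilaton equations.} For stable $(g,n)$,
\begin{align*}
V_{g,n+1}(L,2\pi\ii)&=\sum_{j=1}^n\int_0^{L_j}L_jV_{g,n}(L)\,dL_j,\\
\frac{\partial V_{g,n+1}}{\partial L_{n+1}}(L,2\pi\ii)&=2\pi\ii\,\chi\,V_{g,n}(L).
\end{align*}

\noindent
({\bf III}) {\em Positivity.} The class $\kappa_1$ is ample and the classes $\psi_j$ are nef. The forgetful map $\pr:\Mb_{g,n+1}\to\Mb_{g,n}$ satisfies
$$\kappa_1=\pr^*\kappa_1+\psi_{n+1},\qquad \pr_*\psi_{n+1}=\chi,\qquad \pr_*\psi_{n+1}^2=\kappa_1.$$
For ample classes $\alpha,\beta$ on an irreducible projective variety of dimension $N$, the positive numbers $I_j=\int\alpha^{N-j}\beta^j$ form a log-concave sequence (Khovanskii--Teissier). Hence $I_1I_{j+1}\le I_2I_j$ for $1\le j<N$. By continuity this inequality, and $I_j\ge0$, hold for nef classes too.

\medskip\noindent
{\bf Basic properties of the polynomials $f_{g,n}$.}

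\begin{lemm}\label{shape}
As $(g,n)$ runs over the stable pairs, the functions $\varphi_{g,n+1}$ stay bounded in $C^2[0,\pi]$. Moreover,
\begin{gather}
f_{g,n+1}(\pi)=0,\qquad f_{g,n+1}'(\pi)=-4\pi^2\chi V_{g,n},\qquad f_{g,n+1}''(\pi)=-4\pi nV_{g,n},\label{bdry}\\
1\le\frac{V_{g,n+1}}{2\pi^2\chi V_{g,n}}\le\frac73,\qquad\quad
\frac6{\pi^2}\le\frac{[\tau_1\tau_0^n]_{g,n+1}}{V_{g,n+1}}\le\frac{15}{\pi^2}.\label{crude}
\end{gather}
\end{lemm}

\begin{proof}
Let $d=3g-3+n$ and $t=1-\theta^2/\pi^2$. Apply ({\bf III}) to $\alpha=\pr^*\kappa_1$ and $\beta=\psi_{n+1}$. We have $I_0=0$, $I_1=\chi\int_{\Mb_{g,n}}\kappa_1^d$ and, if $d\ge1$, $I_2=I_1/\chi$. Therefore
$$f_{g,n+1}(\theta)=\theta\int_{\Mb_{g,n+1}}e^{2\pi^2(\alpha+t\beta)}=2\pi^2\chi V_{g,n}\,\theta\,G(t),\qquad G(t)=\sum_{j\ge1}\gamma_j\frac{t^j}{j!},$$
where $\gamma_j=\frac{d!}{(d+1-j)!}\,I_j/I_1$ for $j\le d+1$, and $\gamma_j=0$ otherwise. Thus
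$$\gamma_1=1,\qquad \gamma_2=\frac d\chi=\frac32-\frac n{2\chi},\qquad 0\le\gamma_{j+1}\le\frac d\chi\,\gamma_j\le\frac32\,\gamma_j .$$
The values of $\gamma_1$ and $\gamma_2$ give (\ref{bdry}). The inequalities bound $G,G',G''$ on $[0,1]$, and they give
$$1\le G(1)\le\tfrac23(e^{3/2}-1)<\tfrac73,\qquad G(1)\le G'(1)\le1+\tfrac32G(1)\le\tfrac52G(1).$$
It remains to note that $\varphi_{g,n+1}=\theta\,G(t)/G(1)$, and that the two ratios in (\ref{crude}) are $G(1)$ and $6G'(1)/(\pi^2G(1))$.
\end{proof}

\begin{lemm}\label{ode}
We have $R_1=Eu+6u^2$ and $-F''=EF+Q$, where primes denote derivatives in $\theta$ and
$$Q=8uF-2F'*F'-6F*EF+E(F*F)-16u\,(F*F).$$
\end{lemm}

\begin{proof}
For $\mu=\lambda$, relation ({\bf I}) is the Gelfand--Dickey equation
$$2\lambda(b^2-1)=6b\,Eb-E(b^2)+16u\,b^2.$$
Put $\lambda=-p^2$. The Laplace transform of $e_l$ at $p$ is $-\lambda^{-l-1}$, so $b=1-4\widehat F$. Substitution gives
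$$u-p^2\widehat F=E\widehat F+8u\widehat F-2(p\widehat F)^2-6\widehat F\,E\widehat F+E(\widehat F^2)-16u\widehat F^2 .$$
Since $F(0)=0$ and $F'(0)=u$, this is the Laplace transform of $-F''=EF+Q$. Taking the coefficient of $\theta$ in the latter equation gives $R_1=Eu+6u^2$.
\end{proof}

The next identity is needed only for the case $n=0$ of Theorem \ref{main}.

\begin{lemm}\label{closed}
For $g\ge2$ and $n\ge0$ we have $8\pi^2(2-n)\,\chi V_{g,n}=Z_{g,n+2}$, where
$$Z=\frac1\pi\int_0^\pi\big(E(F^2)-6F\,EF-16uF^2-2FF''\big)\,d\theta .$$
\end{lemm}

\begin{proof}
For $k,l\ge0$, the coefficient of $\lambda^{-k-1}\mu^{-l-1}$ in ({\bf I}) gives
\begin{multline*}
\Omega_{k+2,l}-2\Omega_{k+1,l+1}+\Omega_{k,l+2}\\
=4\big(E(R_kR_l)-3R_kER_l-3R_lER_k-16uR_kR_l+R_{k+1}R_l+R_kR_{l+1}\big).
\end{multline*}
Multiply by $e_k(\theta)e_l(\theta)$, sum over $k,l$ using $e_{l+1}''=-e_l$, and integrate. In terms of $P(\theta,\eta)=\theta\eta\,V_{g,n+2}(2\ii\theta,2\ii\eta,0,\dots,0)$ we get
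$$4\pi Z_{g,n+2}=\int_0^\pi\big((\partial_\theta^2-\partial_\eta^2)^2P\big)(t,t)\,dt
=\Big[(\partial_\theta-\partial_\eta)(\partial_\theta^2-\partial_\eta^2)P\Big]_{(0,0)}^{(\pi,\pi)}.$$
As $P$ is symmetric and odd in each variable, this equals $2\,\partial_\theta^2(P_\theta-P_\eta)(\pi,\pi)$. Write $f=f_{g,n+1}$. By ({\bf II}),
$$P(\theta,\pi)=-4\pi\theta\int_0^\theta f,\qquad P_\eta(\theta,\pi)=\frac{P(\theta,\pi)}\pi-4\pi^2(\chi+1)f(\theta),$$
and so
$$(P_\theta-P_\eta)(\theta,\pi)=4(\theta-\pi)\int_0^\theta f+4\pi\big((\chi+1)\pi-\theta\big)f(\theta).$$
By (\ref{bdry}), the second derivative of this function at $\pi$ is
$$4\pi^2\chi f''(\pi)-8\pi f'(\pi)=16\pi^3(2-n)\chi V_{g,n},$$
which proves the lemma.
\end{proof}

\noindent
{\bf References.}
\begin{itemize}
\item Relation ({\bf I}) is the Witten--Kontsevich theorem \cite{K} in the form of the two-point formula of Bertola, Dubrovin and Yang \cite{BDY}; see also \cite[Proposition 1]{DYZ}. We have written the trace of two matrix resolvents in terms of their entry $b$, rescaled $\lambda,\mu$ by $4$, and recorded the genus by $y$. The class $e^{2\pi^2\kappa_1}$ is inserted by evaluating at the KdV times $t_0=x$, $t_1=0$ and $t_k=(-1)^k(2\pi^2)^{k-1}/(k-1)!$ for $k\ge2$ \cite{KMZ,MaZ}.
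\item Relations ({\bf II}) are due to Do and Norbury \cite[Theorem 2]{DN}.
\item For ({\bf III}) see \cite[Chapters XIV and XVII]{ACG} and \cite[\S1.6]{L}. Schumacher and Trapani \cite{ST} expanded $(\pr^*\kappa_1+\psi_{n+1})^{d+1}$ to bound volumes from below. Log-concavity supplies the matching upper bound in Lemma \ref{shape}.
\end{itemize}

\section{Bounds for products of volumes}

In this section and the next, $(g,n)$ is stable, $n\ge2$, and
$$\delta=n/\chi\le3 .$$
Implied constants do not depend on $g$ or $n$. By Lemma \ref{ode} and (\ref{crude}), for $(g,n)\ne(0,3)$,
\begin{equation}\label{kdv}
\frac6{\pi^2}V_{g,n}\le V_{g-1,n+2}+6(u^2)_{g,n}\le\frac{15}{\pi^2}V_{g,n}.
\end{equation}
In particular $0\le\rho_{g,n}<2$ and $(u^2)_{g,n}=O(V_{g,n})$.

\begin{lemm}\label{tail}
For each $s\ge1$,
$$\sum_{s\le 2h+j\le\chi-s}\binom{n-2}{j}V_{h,j+2}\,V_{g-h,n-j}=O(\delta^s\,V_{g,n}).$$
\end{lemm}

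Crude exponential bounds suffice, because $\binom\chi k$ is at least about $4^k$ for $k\le\chi/2$. Liu and Xu \cite{LX} use the same margin for fixed $n$.

\begin{proof}
The sum is part of $(u^2)_{g,n}$, so we may assume $\delta\le10^{-3}$. Put $w_{g,n}=V_{g,n}/\big((2\pi^2)^\chi(\chi-1)!\big)$. For stable indices, (\ref{crude}) and (\ref{kdv}) give
\begin{equation}\label{w}
w_{g,n}\le w_{g,n+1}\le\tfrac73\,w_{g,n},\qquad w_{g-1,n}\le w_{g-1,n+2}\le\tfrac{15}{\pi^2}\,w_{g,n}.
\end{equation}

We first show by induction that $w_{g,2}\le10^{g-2}$ for all $g\ge1$. We have $w_{1,2}=1/16$. For $g\ge2$ the left inequality in (\ref{kdv}) gives
$$w_{g,2}\le\frac{\pi^2}6\Big(\frac73\Big)^2w_{g-1,2}+\pi^2\sum_{h=1}^{g-1}\frac{(2h-1)!\,(2g-2h-1)!}{(2g-1)!}\,w_{h,2}\,w_{g-h,2}.$$
Each quotient of factorials is at most $1/(2g-1)$. So the right side is at most $9\cdot10^{g-3}+5\cdot10^{g-4}<10^{g-2}$, as claimed.

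Together with $w_{0,3}<1$ and (\ref{w}), this yields
$$w_{h,j+2}\le10^h(7/3)^j,\qquad w_{g-h,n-j}\le(15/\pi^2)^h\,w_{g,n}.$$
By symmetry we may restrict the sum to $k=2h+j\le\chi/2$. Since $150/\pi^2<3.9^2$,
$$\frac{V_{h,j+2}V_{g-h,n-j}}{V_{g,n}}=\frac{\chi}{k(\chi-k)}\binom\chi k^{-1}\frac{w_{h,j+2}\,w_{g-h,n-j}}{w_{g,n}}\le2\cdot3.9^k\binom\chi k^{-1}.$$
For given $k$, the weights $\binom{n-2}j$ with $j\le k$ add up to at most $\min\{\binom{n+k}k,2^n\}$.

In the range $k\le\chi/20$, the numbers $a_k=3.9^k\binom{n+k}k/\binom\chi k$ satisfy
$$a_0=1,\qquad \frac{a_k}{a_{k-1}}=\frac{3.9\,(n+k)}{\chi-k+1}\le\frac12 .$$
Hence this range contributes $O(a_s)=O(\delta^s)$.

For $\chi/20<k\le\chi/2$ we use $\binom\chi k\ge\binom{2k}k\ge4^k/(2k+1)$. This range contributes $O\big(\chi^2\,2^n\,0.975^{\chi/20}\big)$. As $n\le10^{-3}\chi$, this is exponentially small in $\chi$, and hence is $O(\delta^s)$.
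\end{proof}

\section{Asymptotic expansions of the ratios}

Put $q_{g,n}=Q_{g,n}/V_{g,n}$. For $(g,n)\neq(0,3)$, Lemma \ref{ode} and (\ref{bdry}) read
\begin{gather}
-\varphi_{g,n}''=\rho_{g,n}\,\varphi_{g-1,n+2}+q_{g,n},\label{eq}\\
\varphi_{g,n}(0)=\varphi_{g,n}(\pi)=0,\qquad \varphi_{g,n}'(0)=1,\qquad \varphi_{g,n}'(\pi)=-\sigma_{g,n}.\label{bc}
\end{gather}
For $g=0$ we have $\rho_{g,n}=0$, and the term containing it is absent.

The coefficients of our expansions will lie in the $\K$-module $\T$ spanned by
$$\theta^{2m+1},\qquad\theta^{2m}\sin\theta,\qquad\theta^{2m+1}\cos\theta\qquad(m\ge0).$$
Let $\E_s$ be the class of families of numbers, or of functions in $C^2[0,\pi]$, such that
$$X_{g,n}=\sum_{i=0}^{s-1}X^{(i)}(n)\,\chi^{-i}+O(\delta^s),$$
where $X^{(i)}$ is a polynomial in $n$ of degree at most $i$ with coefficients in $\K$, respectively in $\T$. Functions are measured in the $C^2$ norm. The $X^{(i)}$ are unique, as one sees by letting $g\to\infty$ with $n$ fixed. Let $\E_{s+1}^0\subset\E_{s+1}$ be the subclass with $X^{(0)}=0$.

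\begin{theo}\label{exp}
The families $\varphi,\rho,\sigma$ belong to $\E_s$ for every $s$. Their leading coefficients are $\varphi^{(0)}=\sin\theta$ and $\rho^{(0)}=\sigma^{(0)}=1$.
\end{theo}

\begin{rema}\label{rules}
The proof uses three elementary facts.
\begin{enumerate}
\item By partial fractions, the Laplace transform maps $\T$ onto the elements of $\K[p^{-2},(p^2+1)^{-1}]$ that vanish at infinity. So if $a,b\in\T$, then $a*b$ and $a'*b'$ lie in $\T$. By the parity of the generators, $a(\pi)/\pi$, $a'(\pi)$, $\frac1\pi\int_0^\pi ab$ and $\frac1\pi\int_0^\pi ab''$ lie in $\K$. These four bilinear operations, and multiplication by a number, will be called {\em products}. They are all bounded in the $C^2$ norm; note that $(a'*b')''=a'(0)b''+b'(0)a''+a''*b''$.
\item The $i$-th term of an expansion is $O(\delta^i)$. Hence $\E_s\cdot\E_s\subset\E_s$ and $\E_s\cdot\E^0_{s+1}\subset\E^0_{s+1}$, where one factor is numerical. For a bounded family, an expansion need only be checked when $\delta$ is small, and then $g$ is large.
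\item For fixed integers $h,j$ and $X\in\E_s$, the family $X_{g-h,n-j}$ has an expansion of the same form and order wherever it is defined. To see this, expand $1/(\chi-2h-j)$ in powers of $1/\chi$.
\end{enumerate}
\end{rema}

The first of our two lemmas says that a product is known to one more order than its factors. Consider a series $X$ whose coefficients $X_{g,n}$ all lie in $\K$, or all lie in $\T$. Call it {\em $s$-regular} if the family $X_{g,n}/V_{g,n}$ is in $\E_s$, and {\em $s$-small} if this family is in $\E^0_{s+1}$. An $s$-small series is $s$-regular, and $u$ is $s$-regular for every $s$.

\begin{lemm}\label{prod}
Let $s\ge0$ and suppose $\rho,\sigma\in\E_s$. Then $E$ preserves both properties, and any product of two $s$-regular series is $s$-small. In particular, if also $\varphi\in\E_s$, then $Q$ and $Z$ are $s$-small.
\end{lemm}

\begin{proof}
The claim about $E$ follows from $(EX)_{g,n}/V_{g,n}=\rho_{g,n}X_{g-1,n+2}/V_{g-1,n+2}$.

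Let $B$ be a product and let $X,Y$ be $s$-regular. Then $B(X,Y)_{g,n}=O((u^2)_{g,n})=O(V_{g,n})$, so we may assume that $\delta$ is small. Expand $B(X,Y)_{g,n}/V_{g,n}$ by (\ref{series}) and put $k=2h+j$. By Lemma \ref{tail}, the terms with $s<k<\chi-s$ add up to $O(\delta^{s+1})$. Up to exchanging the two factors, there remain the finitely many terms
$$\binom{n-2}j\,\frac{V_{g-h,n-j}}{V_{g,n}}\;B\Big(X_{h,j+2},\,\frac{Y_{g-h,n-j}}{V_{g-h,n-j}}\Big),\qquad 1\le k\le s .$$
Here $X_{h,j+2}$ is a fixed element of $\K$ or $\T$, and for $n\ge j+2$
$$\frac{V_{g-h,n-j}}{V_{g,n}}=\prod_{m=0}^{h-1}\rho_{g-m,n+2m}\;\prod_{m=0}^{k-1}\frac{\sigma_{g-h,n+2h-m}}{4\pi^2(\chi-m-1)} .$$
So each term is $\binom{n-2}j\chi^{-k}$ times a family with an expansion of order $s$. The resulting expansion is also valid for $2\le n<j+2$, where both the term and the polynomial $\binom{n-2}j$ vanish. Finally, $\binom{n-2}j\chi^{-k}\in\E^0_{s+1}$ because $j\le k$ and $k\ge1$. Hence each term is in $\E^0_{s+1}$.
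\end{proof}

The second lemma uses the spectral gap.

\begin{lemm}\label{gap}
For $(g,n)\ne(0,3)$, let $r_{g,n}\in\mathbb{R}$ and $\eps_{g,n}\in C^2[0,\pi]$ satisfy $\eps_{g,n}(0)=\eps_{g,n}(\pi)=\eps'_{g,n}(0)=0$ and, uniformly on $[0,\pi]$,
$$-\eps_{g,n}''=\rho_{g,n}\,\eps_{g-1,n+2}+r_{g,n}\sin\theta+O(\delta^s).$$
Then $r_{g,n}=O(\delta^s)$, and $\eps_{g,n}=O(\delta^s)$ in $C^2[0,\pi]$.
\end{lemm}

\begin{proof}
Write $\eps=c\sin\theta+\xi$, with $\xi$ orthogonal to $\sin\theta$ in $L^2[0,\pi]$. Since $\xi$ vanishes at both ends, $\xi''$ is also orthogonal to $\sin\theta$, and the sine series of $\xi$ gives $\|\xi\|_2\le\frac14\|\xi''\|_2$. Project the equation orthogonally to $\sin\theta$ and use $\rho_{g,n}<2$:
$$\|\xi''_{g,n}\|_2\le\tfrac12\|\xi''_{g-1,n+2}\|_2+O(\delta^s).$$
The step $(g,n)\to(g-1,n+2)$ preserves $\chi$. Iterating down to genus $0$, where the first term on the right is absent, we get
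$$\|\xi''_{g,n}\|_2=O\Big(\sum_{m\ge0}2^{-m}\Big(\frac{n+2m}\chi\Big)^s\Big)=O(\delta^s).$$
By Rolle's theorem $\xi'$ has a zero, so $\xi'$ and $\xi$ are uniformly $O(\delta^s)$. So is $c=-\xi'(0)$. The $\sin\theta$ component of the equation now bounds $r_{g,n}$, and then the equation itself bounds $\eps_{g,n}''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exp}]
By (\ref{bc}), $\varphi\in\E_s$ implies $\sigma\in\E_s$. We prove $\varphi,\rho\in\E_s$ by induction on $s$. For $s=0$ this means boundedness, which holds by Lemma \ref{shape} and (\ref{kdv}).

Suppose $\varphi,\rho\in\E_s$. Then $q\in\E^0_{s+1}$ by Lemma \ref{prod}. For $i<s$, comparing coefficients in (\ref{eq}) gives
\begin{equation}\label{rec}
-\varphi^{(i)}(n)''=\sum_{m=0}^i\rho^{(m)}(n)\,\varphi^{(i-m)}(n+2)+q^{(i)}(n).
\end{equation}
By (\ref{bc}), these $\varphi^{(i)}$ vanish at $0$ and $\pi$, and have zero derivative at $0$ if $i\ge1$.

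\smallskip\noindent
{\bf 1.} {\em The next coefficient.} We construct $\varphi^{(s)}$ and $\rho^{(s)}$ satisfying the same conditions for $i=s$. If $s=0$, take $\varphi^{(0)}=\sin\theta$ and $\rho^{(0)}=1$. If $s\ge1$, we must solve
$$\varphi^{(s)}(n)''+\varphi^{(s)}(n+2)+\rho^{(s)}(n)\sin\theta=H(n),$$
where $H$ is a known polynomial in $n$ of degree at most $s$ with coefficients in $\T$. Compare the coefficients of $n^s,n^{s-1},\dots,1$ in turn. Each step is a problem
$$a''+a+r\sin\theta=b,\qquad a(0)=a'(0)=a(\pi)=0,$$
with $b\in\T$ known. Since $(\sin*\sin)(\pi)=\pi/2$, its solution is
\begin{equation}\label{solve}
r=\tfrac2\pi\,(\sin*\,b)(\pi)\in\K,\qquad a=\sin*\,(b-r\sin)\in\T .
\end{equation}

\smallskip\noindent
{\bf 2.} {\em The error term.} Put
$$\eps_{g,n}=\varphi_{g,n}-\sum_{i\le s}\varphi^{(i)}(n)\chi^{-i},\qquad r_{g,n}=\rho_{g,n}-\sum_{i\le s}\rho^{(i)}(n)\chi^{-i}.$$
Multiply (\ref{rec}) by $\chi^{-i}$, sum over $i\le s$, and subtract from (\ref{eq}):
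$$-\eps_{g,n}''=\rho_{g,n}\,\eps_{g-1,n+2}+r_{g,n}\sum_{i\le s}\varphi^{(i)}(n+2)\chi^{-i}+O(\delta^{s+1}).$$
The sum on the right is $\sin\theta+O(\delta)$, and $r_{g,n}=O(\delta^s)$ by the induction hypothesis. So Lemma \ref{gap} applies with exponent $s+1$ and gives $\varphi,\rho\in\E_{s+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratios}]
The expansions exist by Theorem \ref{exp}. They are effective: each order requires finitely many applications of (\ref{solve}) and finitely many of the polynomials $f_{g,n}$. These are computed recursively from $f_{0,3}=\theta$ by Lemma \ref{ode} and the conditions $f_{g,n}(0)=f_{g,n}(\pi)=0$.

It remains to check (\ref{first}). At first order, only $(h,j)=(0,1)$ contributes in the proof of Lemma \ref{prod}, with weight $(n-2)/(4\pi^2\chi)$. We have $u_{0,3}=1$, $F_{0,3}=\theta$, $(EF)_{0,3}=(F*F)_{0,3}=0$ and $\theta*\sin\theta=\theta-\sin\theta$. The last term of $Q$ does not contribute, and the other four give
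\begin{align*}
4\pi^2q^{(1)}&=(n-2)\big(8(\theta+\sin\theta)-4\sin\theta-6(\theta-\sin\theta)\big)+2n(\theta-\sin\theta)\\
&=4(n-1)\theta+4(2n-5)\sin\theta .
\end{align*}
Substitution shows that (\ref{rec}) for $i=1$, with its boundary conditions, is solved by
$$\pi^2\rho^{(1)}=6-4n,\qquad \pi^2\varphi^{(1)}=\tfrac12\theta^2\sin\theta-(n-3)(\theta+\theta\cos\theta-2\sin\theta).$$
The solution is unique by Step 1 above. Differentiating $\varphi^{(1)}$ at $\pi$ gives $\sigma^{(1)}$.
\end{proof}

\section{Asymptotics of volumes for fixed and variable $n$}

Put $v_{g,n}=V_{g,n}/\big((2g-3+n)!\,(4\pi^2)^{2g-3+n}\big)$, so that
$$\rho_{g,n}=v_{g-1,n+2}/v_{g,n},\qquad \sigma_{g,n}=v_{g,n-1}/v_{g,n}.$$
The sign $\sim$ will denote a complete asymptotic expansion as $g\to\infty$ with $n$ fixed.

\begin{proof}[Proof of Theorem \ref{main}]
{\bf 1.} {\em Changing $n$.} Substitute $\chi=2g+n-2$ in Theorem \ref{ratios} and take logarithms. For $n\ge2$ this gives
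\begin{equation}\label{log}
\log\sigma_{g,n}\sim\sum_{i\ge1}\frac{\ell_i(n)}{g^i},\qquad \ell_i\in\K[n],\quad\deg\ell_i\le i,\quad \ell_1=\frac14+\frac{n-3}{\pi^2}.
\end{equation}
We claim that (\ref{log}) holds for $n=1$ as well. By Lemma \ref{closed}, for $n\ge2$ and $g\geq 2$,
$$(4-n)\,\sigma_{g,n-1}=\frac{2\pi^2(\chi-1)}{\sigma_{g,n}}\cdot\frac{Z_{g,n}}{V_{g,n}} .$$
By Lemma \ref{prod}, $Z$ is $s$-small for every $s$. So the right side has an expansion in $1/g$, valid for all $n\ge2$, whose coefficients are polynomials in $n$. For $n\ge3$ it coincides with the formal series $(4-n)\exp\sum_i\ell_i(n-1)g^{-i}$. Polynomials that agree for all $n\ge3$ also agree at $n=2$, where $4-n\ne0$. This proves the claim.

\smallskip\noindent
{\bf 2.} {\em Changing $g$.} By Theorem \ref{ratios}, the ratio
$$\frac{v_{g-1,2}}{v_{g,2}}=\rho_{g,2}\,\sigma_{g-1,4}\,\sigma_{g-1,3}=1+\frac1{2g}+O(g^{-2})$$
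has a complete expansion over $\K$. Put $z_g=\log(\sqrt g\,v_{g,2})$. Then $z_{g-1}-z_g$ has a complete expansion over $\K$ starting at order $g^{-2}$. In particular, $z_g$ has a finite limit $\log C$.

Since $(g-1)^{-i}-g^{-i}=i\,g^{-i-1}+\cdots$, we can choose $\beta_1,\beta_2,\ldots\in\K$ successively so that, for every $k$, the increments of $z_g-\sum_{i\le k}\beta_ig^{-i}$ are $O(g^{-k-2})$. Summing these increments from $g$ to $\infty$ gives $z_g\sim\log C+\sum_i\beta_ig^{-i}$.

\smallskip\noindent
{\bf 3.} {\em The coefficients.} Define $A_i\in\K[n]$ by $A_i(2)=\beta_i$ and $A_i(n-1)-A_i(n)=\ell_i(n)$. By Steps 1 and 2, for every $n\ge0$,
$$\sqrt g\,v_{g,n}\sim C\exp\sum_{i\ge1}A_i(n)\,g^{-i}.$$
The polynomial $A_1$ has leading term $-n^2/(2\pi^2)$, and $\deg A_i\le i+1<2i$ for $i\ge2$. Hence the coefficient $c_n^{(i)}$ of $g^{-i}$ in the exponential is $A_1^i/i!$ plus an element of $\K[n]$ of degree less than $2i$. This gives the stated degree and leading term. The $c_n^{(i)}$ are computed from the $\rho^{(m)}$ and $\sigma^{(m)}$ by finitely many algebraic operations.
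\end{proof}

\begin{proof}[Proof of Corollary \ref{var}]
For $n\le2$ this follows from Theorem \ref{main}. For $m\ge3$ we have $6/7\le\sigma_{g,m}\le2$ by (\ref{crude}), and $\sigma_{g,m}=1+O(m/g)$ by Theorem \ref{ratios}. Hence
$$\log(v_{g,2}/v_{g,n})=\sum_{m=3}^n\log\sigma_{g,m}=O(n^2/g),$$
which gives the result for all $n$.
\end{proof}

\end{document}
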